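\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lu}{\mathrm{L}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]

\begin{document}

\begin{frontmatter}

\title{The Classification of Lorentzian Lie Groups of Nonzero Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension and up to isometric isomorphism, the Lie algebras of the Lie groups with a left-invariant Lorentzian metric of nonzero constant sectional curvature. Apart from $\spl(2,\R)$, they are solvable and form three explicit families. This settles the two cases left open by Boucetta, namely perfect Lie algebras and Lie algebras with a Lorentzian derived ideal. We also decide which of these metrics are complete.

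Two further results hold in all signatures. A unimodular Lie group with a left-invariant metric of nonzero constant curvature is locally isomorphic to $\mathrm{SU}(2)$ or $\mathrm{SL}(2,\R)$, and its metric is bi-invariant. A complete left-invariant metric of constant negative curvature with $r$ negative and $s$ positive directions exists if and only if $r=0$, or $r=1$ and $s$ is even, or $r=3$ and $s$ is divisible by $4$.
\end{abstract}

\begin{keyword}
Lie algebras \sep left-invariant Lorentzian metrics \sep constant curvature \sep anti-de Sitter space \sep geodesic completeness
\MSC 53C50 \sep 53C30 \sep 22E25 \sep 22E60
\end{keyword}

\end{frontmatter}

\section{Introduction}

A left-invariant pseudo-Riemannian metric on a Lie group $G$ amounts to a nondegenerate scalar product on its Lie algebra $\g$, which is then called a \emph{pseudo-Euclidean Lie algebra}. The Levi-Civita connection is given by the unique linear map $x\mapsto\Lu_x$ from $\g$ to $\so(\g)$ such that $\Lu_xy-\Lu_yx=[x,y]$. The metric has constant sectional curvature $k$ when
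\begin{equation}\label{curv}
\Lu_{[x,y]}-[\Lu_x,\Lu_y]=k\,x\wedge y\qquad(x,y\in\g),
\end{equation}
where $(x\wedge y)z=\ip xz y-\ip yz x$. We always assume $n=\dim\g\geq2$. Multiplying the metric by $c$ divides $k$ by $c$, so in the Lorentzian case there is no loss in taking $k=\pm1$ when $k\neq0$.

For Riemannian metrics the solutions of \eqref{curv} are known from the work of Milnor \cite{Milnor} and Heintze \cite{Heintze}. Lorentzian examples were found by Nomizu \cite{Nomizu} and Barnet \cite{Barnet}, and Nomizu's were extended to all signatures in \cite{KOTT}. Dimension three is covered by \cite{BC,HL}, and the flat Lorentzian case by \cite{Bflat}.

The closest work to ours is Boucetta's paper \cite{B}. It describes the Lorentzian Lie algebras with $k\neq0$ that have a nontrivial center, or a Euclidean or degenerate derived ideal, or dimension at most four. It also shows that $\spl(2,\R)$ is the only semisimple one whose metric is complete. Two cases are stated there as open: perfect Lie algebras, and Lie algebras of dimension at least five with a proper Lorentzian derived ideal. In addition, the description in the degenerate case depends on a quadratic commutator equation, which is solved in \cite{B} only when its discriminant is nonnegative.

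Our first result is the full classification, without repetitions. Below, $E$ is a Euclidean vector space and $v,w\in E$. Brackets and scalar products that are not listed are zero, and isomorphisms are required to be isometric.

\begin{theo}\label{main}
A Lorentzian Lie algebra has constant curvature $k=\pm1$ if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item[\rm I.] $\g=\R X\oplus V$ with $\ip XX=-k$, where $V$ is Euclidean if $k=1$ and Lorentzian if $k=-1$, and
\[
[X,y]=y+By\qquad(y\in V).
\]
Here $B\in\so(V)$ and $\Id+B$ is invertible.

\item[$\mathrm{II}_\delta$.] $k=-1$, $\delta\in\{-1,0,1\}$, and $\g=\Span\{X,Y,Z\}\oplus E$ with $\ip XX=\ip YZ=1$, $\ip YY=\delta$ and
\[
[X,Z]=2Z,\quad [X,v]=v+Bv,\quad [Y,v]=(A+F)v,\quad [v,w]=\ip{(A-A^*)v}{w}Z.
\]
Here $E$ may be zero, $A\in\mathrm{End}(E)$, $B,F\in\so(E)$, and
\begin{equation}\label{ric}
[B,F]=[B,A]=0,\qquad [F,A]=A^2-\delta\,\Id.
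\end{equation}
All solutions of \eqref{ric} are given in Proposition \ref{solve}.

\item[\rm III.] $k=-1$ and $\g=\Span\{X,Y,Z\}\oplus E$ with $\ip XX=\ip YZ=1$ and
\[
[X,Y]=\tfrac12Y,\quad [X,Z]=\tfrac32Z,\quad [X,v]=v+Bv,\quad [Y,v]=\ip{v_0}{v}Z.
\]
Here $v_0\in E$ is a unit vector, $B\in\so(E)$ and $Bv_0=0$.

\item[\rm IV.] $k=-1$ and $\g=\spl(2,\R)$ with $\frac18$ of its Killing form.
\end{enumerate}
Algebras of different types, or with different $\delta$, are not isomorphic. Two algebras of the same type are isomorphic if and only if their data correspond under an isometry of $V$ or $E$, where in type $\mathrm{II}_\delta$ one may also replace $(A,F)$ by $(\lambda A,\lambda F)$ with $\lambda\neq0$ and $\lambda^2\delta=\delta$.
\end{theo}

Thus a proper Lorentzian derived ideal occurs only in types I and III. Positive curvature occurs only in type I, whose Lie algebras for $k=1$ are those of the Riemannian Lie groups of constant negative curvature; this is the converse of a theorem of Barnet \cite{Barnet}. Type I is the family of \cite[Theorem 1.1]{B}, and type II is a reduced form of the family of \cite[Theorem 6.1]{B}. The four-dimensional algebra of type III appears in \cite[Proposition 5.2]{B}.

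The perfect case is a consequence of the next result, which needs neither completeness nor any assumption on the signature.

\begin{theo}\label{unimodular}
A unimodular pseudo-Euclidean Lie algebra of constant curvature $k\neq0$ is isomorphic to $\su(2)$ or $\spl(2,\R)$, with the scalar product $-\kappa/(8k)$, where $\kappa$ is the Killing form.
\end{theo}

This applies to all perfect, reductive or nilpotent Lie algebras, and to all Lie groups with a lattice. It contrasts with the flat case, where unimodularity is equivalent to completeness \cite{AM} and examples abound.

Our last result concerns geodesic completeness. A metric has signature $(r,s)$ if it has $r$ negative and $s$ positive directions.

\begin{theo}\label{complete}
\begin{enumerate}
\item The complete metrics in Theorem \ref{main} are exactly those of types $\mathrm{II}_{-1}$ and {\rm IV}.
\item There is a Lie group with a complete left-invariant metric of signature $(r,s)$ and constant curvature $k<0$ if and only if $r=0$, or $r=1$ and $s$ is even, or $r=3$ and $s$ is divisible by $4$. For $k>0$, the same holds with $r$ and $s$ exchanged.
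\end{enumerate}
\end{theo}

Proposition \ref{index3} gives the structure of all complete examples with $r=3$, though not their isomorphism classes. We do not classify the incomplete nonunimodular examples with $\min(r,s)\geq2$.

Rather than solving \eqref{curv} directly, we use the developing map to realize $\g$ as an algebra of skew-symmetric matrices with an open orbit on a quadric, and we study its invariant subspaces. This device is classical for invariant flat affine and projective structures \cite{Agaoka,GH}. The determinant used for Theorem \ref{unimodular} is the analogue of the polynomial used in \cite{Helmstetter,GH} to study completeness of left-invariant affine structures. Open orbits of parabolic subgroups on anti-de Sitter space are described in \cite{DKV}. For $B=0$, the ideal $\R X\oplus E\oplus\R Z$ in type $\mathrm{II}_{-1}$ is one of the deformations of the Iwasawa subalgebra of $\su(1,m)$ introduced by Oh and Witte \cite{OW}. Our proofs do not depend on the results of \cite{B}.

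Section \ref{model} sets up the linear model, and Section \ref{secuni} proves Theorem \ref{unimodular}. Sections \ref{secline} and \ref{secplane} prove Theorem \ref{main}. Section \ref{secric} solves \eqref{ric}, and Section \ref{seccomplete} proves Theorem \ref{complete}. Section \ref{sectable} summarizes the classification in a table.

A subspace is called \emph{isotropic} if the scalar product vanishes identically on it. Brackets in $\so(W)$ are computed with the identity
\begin{equation}\label{der}
[T,x\wedge y]=Tx\wedge y+x\wedge Ty\qquad(T\in\so(W),\ x,y\in W).
\end{equation}

\section{The linear model}\label{model}

This section translates the problem into linear algebra, in arbitrary signature.

Let $W$ be a pseudo-Euclidean vector space. An \emph{\'etale pair} $(\g,p)$ in $W$ consists of a subalgebra $\g\subset\so(W)$ and a vector $p$ with $\ip pp\neq0$ such that $T\mapsto Tp$ is a bijection from $\g$ onto $p^\perp$. We give $\g$ the scalar product $\ip ST=\ip{Sp}{Tp}$. The simply connected group $G$ with Lie algebra $\g$ acts on the quadric
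\[
Q=\{w\in W:\ip ww=\ip pp\}.
\]

\begin{pr}\label{dictionary}
Up to isomorphism, the pseudo-Euclidean Lie algebras of constant curvature $k\neq0$ are the algebras of the \'etale pairs with $\ip pp=1/k$. The metric of $G$ is complete if and only if $Gp$ is a connected component of $Q$.
\end{pr}

\begin{proof}
Given a pseudo-Euclidean Lie algebra $\g$, form the orthogonal sum $W=\g\oplus\R p$ with $\ip pp=1/k$. Put $\Lu_xp=0$ and $\rho(x)=\Lu_x+k\,p\wedge x$. Then $\rho(x)p=x$, and \eqref{der} gives
\[
\rho([x,y])-[\rho(x),\rho(y)]=\Lu_{[x,y]}-[\Lu_x,\Lu_y]-k\,x\wedge y.
\]
So \eqref{curv} holds if and only if $\rho$ is a homomorphism, and then $(\rho(\g),p)$ is an \'etale pair.

Conversely, take an \'etale pair and identify $\g$ with $p^\perp$. The element $T\in\g$ with $Tp=x$ can be written $\Lu_x+k\,p\wedge x$ with $\Lu_x\in\so(p^\perp)$. Evaluating a commutator at $p$ gives $[x,y]=\Lu_xy-\Lu_yx$. Hence $\Lu$ is the Levi-Civita connection and $\rho$ is the inclusion, so \eqref{curv} holds.

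The map $g\mapsto gp$ is a local isometry from $G$ to $Q$ and a covering of the open orbit $Gp$. Since $Q$ is complete, $G$ is complete if $Gp$ is a component of $Q$. If $G$ is complete, every broken geodesic starting at $p$ lifts to $G$, so $Gp$ is the whole component.
\end{proof}

For $g\in G$, the pair $(\g,gp)$ is \'etale, and $\mathrm{Ad}_g$ is an isomorphism between the two pseudo-Euclidean Lie algebras. We may therefore \emph{move $p$} within its orbit. From now on $(\g,p)$ is an \'etale pair, and ``invariant'' means invariant under $\g$.

\begin{Le}\label{inv}
\begin{enumerate}
\item No proper invariant subspace of $W$ contains $p$.
\item No nonzero vector is annihilated by $\g$.
\item Every invariant subspace other than $0$ and $W$ is degenerate.
\end{enumerate}
\end{Le}

\begin{proof}
The first assertion follows from $W=\R p+\g p$. If $\g w=0$, then $w\perp\g p$, so $w\in\R p$ and hence $w=0$. Finally, let $W=W_1\oplus W_2$ be an invariant orthogonal decomposition and write $p=p_1+p_2$. Then $\ip{Tp}{p_i}=\ip{Tp_i}{p_i}=0$ for all $T\in\g$, so $p_1,p_2\in\R p$. Thus $p$ lies in one of the $W_i$, which must be $W$.
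\end{proof}

The \emph{hyperbolic part} $T_h$ of an endomorphism $T$ is the real endomorphism that acts by $\operatorname{Re}\lambda$ on the generalized eigenspace of each complex eigenvalue $\lambda$. It is a polynomial in $T$, it is skew-symmetric if $T$ is, and $\ad_{T_h}=(\ad_T)_h$. Consequently, for $T\in\g$,
\begin{equation}\label{graded}
\text{$\g$ is the sum of its intersections with the eigenspaces of $\ad_{T_h}$.}
\end{equation}
The eigenvalues of $\ad_{T_h}$ are called \emph{weights}.

\begin{Le}\label{radical}
Assume that $\g$ is not unimodular. Then there is $X_0\in\g$, with $(X_0)_h\neq0$, whose action on every completely reducible $\g$-module commutes with that of $\g$. Moreover, $W$ has a nonzero invariant isotropic subspace.
\end{Le}

\begin{proof}
The form $\tr\ad$ vanishes on a Levi subalgebra, so the radical $\mathfrak r$ contains some $X_0$ with $\tr\ad_{X_0}\neq0$. The eigenvalues of $X_0$ cannot all be imaginary, so $(X_0)_h\neq0$. The ideal $[\g,\mathfrak r]$ acts by zero on every irreducible module \cite[\S5.3]{Bourbaki}, which gives the first assertion. Since $X_0$ is not central, $W$ is reducible. If $W_1\neq0,W$ is invariant, then $W_1\cap W_1^\perp\neq0$ by Lemma \ref{inv}.
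\end{proof}

\begin{Le}\label{euclid}
Let $E$ be Euclidean, let $x\in E$, and let $\mathfrak m$ be a subspace of $\so(E)$ preserving a subspace $E_1$. If $E=E_1+\mathfrak mx$, then $E_1=E$.
\end{Le}

\begin{proof}
Let $x'$ be the component of $x$ in $E_1^\perp$. Then $E_1^\perp=\mathfrak mx'$ is orthogonal to $x'$. Hence $x'=0$ and $E_1^\perp=0$.
\end{proof}

For the rest of this section, let $k=-1$ and let $P\neq0$ be an invariant isotropic subspace such that $P^\perp/P$ is Euclidean. A \emph{Witt decomposition} is a splitting $W=P\oplus E\oplus P'$ with $P'$ isotropic and dual to $P$, and $E=(P\oplus P')^\perp$. We regard an endomorphism of $P$ as the element of $\so(W)$ that extends it, preserves $P'$ and vanishes on $E$. The stabilizer of $P$ in $\so(W)$ is then
\begin{equation}\label{parabolic}
\bigl(\gl(P)\oplus\so(E)\bigr)\oplus(P\wedge E)\oplus(P\wedge P),
\end{equation}
and $[a\wedge v,b\wedge w]=\ip vw\,a\wedge b$ for $a,b\in P$ and $v,w\in E$. We write $\lf\subset\gl(P)$ for the restriction of $\g$ to $P$.

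\begin{pr}\label{grading}
Suppose that some $X\in\g$ satisfies $X_h|_P=\Id$. Then the eigenspaces of $X_h$ form a Witt decomposition, and
\[
\g=\g_0\oplus U\oplus\g_2,\qquad \g_0\subset\gl(P)\oplus\so(E),\quad U\subset P\wedge E,\quad \g_2\subset P\wedge P.
\]
One can move $p$ to a point $a+\xi$ with $a\in P$ and $\xi\in P'$. For any point of this form in the orbit:
\begin{enumerate}
\item $u\mapsto u\xi$ is a bijection from $U$ onto $E$;
\item $(\g_0\oplus\g_2,a+\xi)$ is an \'etale pair in $P\oplus P'$;
\item restriction to $P$ is an isomorphism from $\g_0$ onto $\lf$.
\end{enumerate}
\end{pr}

\begin{proof}
The operator $X_h$ acts by $1,0,-1$ on $P$, $P^\perp/P$ and $W/P^\perp$. The three summands of \eqref{parabolic} have weights $0,1,2$, so \eqref{graded} gives the decomposition of $\g$.

Write $p=a+x+\xi$ with $x\in E$. By Lemma \ref{inv}, $p\notin P^\perp$, so $\xi\neq0$. Given $v\in E$, we can thus choose $b\in P$ with $v+b\perp p$, and write $v+b=(T_0+u+T_2)p$ with $T_0\in\g_0$, $u\in U$, $T_2\in\g_2$. Comparing components gives $T_0\xi=0$ and $v=u\xi+T_0x$. An element $T_0\in\g_0$ that kills $\xi$ preserves $U\xi$, because $T_0u'\xi=[T_0,u']\xi$. Lemma \ref{euclid} now yields $U\xi=E$. If $u\xi=-x$, then $\exp(u)p\in P\oplus P'$.

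Assume therefore that $x=0$. Then $Up=U\xi\subset E$ and $(\g_0\oplus\g_2)p\subset P\oplus P'$, which proves (1) and (2). An element of $\g_0$ that vanishes on $P$ also vanishes on $P'$, so it kills $p$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{unimodular}}\label{secuni}

The idea is that unimodularity forces the complexified group to act transitively on the complex quadric. We need a standard topological fact.

\begin{Le}\label{sphere}
If a Lie group is homotopy equivalent to $S^m$ with $m\geq2$, then $m=3$ and the group contains $\mathrm{SU}(2)$.
\end{Le}

\begin{proof}
The group retracts onto a maximal compact subgroup $K$. Then $K$ is simply connected, hence semisimple, and has dimension $m$. The Cartan $3$-form shows that $H^3(K;\R)\neq0$. So $m=3$ and $K\simeq\mathrm{SU}(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unimodular}]
Let $\mathcal G$ be the simply connected complex Lie group with Lie algebra $\g_\C$. It acts on the complex quadric $Q_\C=\{w\in W_\C:\ip ww=1/k\}$. This quadric is diffeomorphic to $TS^n$, so it is connected and simply connected. Choose a basis $T_1,\dots,T_n$ of $\g$ and put
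\[
\Phi(w)=\det(T_1w,\dots,T_nw,w)\qquad(w\in W_\C).
\]
Since $\g$ is unimodular, for $g\in\mathcal G$ we have
\[
\Phi(gw)=\det(g|_{W_\C})\det(\mathrm{Ad}_{g^{-1}})\,\Phi(w)=\Phi(w).
\]
Now $\Phi(p)\neq0$ and $\mathcal Gp$ is open in $Q_\C$. By the identity theorem, $\Phi$ is a nonzero constant on $Q_\C$. Every orbit in $Q_\C$ is therefore open, so there is only one. The map $g\mapsto gp$ is then a covering of $Q_\C$, hence a diffeomorphism. By Lemma \ref{sphere}, $n=3$ and $\g_\C$ is not solvable. Thus $\g_\C\simeq\spl(2,\C)$, and $\g$ is $\su(2)$ or $\spl(2,\R)$.

The four-dimensional module $W_\C$ has no trivial summand, by Lemma \ref{inv}. It is not irreducible, since the irreducible module of dimension four has no invariant nondegenerate symmetric form. So $W_\C\simeq\C^2\oplus\C^2$, on which $T^2=\frac18\kappa(T,T)\Id$. It follows that
\[
\ip{Tp}{Tp}=-\ip{T^2p}{p}=-\frac{\kappa(T,T)}{8k}.\qedhere
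\]
\end{proof}

Conversely, these bi-invariant metrics are well known to have constant curvature $k$. The only Lorentzian one with $k=\pm1$ is type IV.

\section{Lorentzian Lie algebras without an invariant isotropic plane}\label{secline}

In this section and the next, $\g$ is Lorentzian and $k=\pm1$. Isotropic subspaces of $W$ have dimension at most $1$ if $k=1$, and at most $2$ if $k=-1$. We first give a criterion for type I.

\begin{pr}\label{typeI}
If $\g$ preserves an isotropic line $\R e$ and contains $e\wedge e^\perp$, then $\g$ is of type {\rm I} or $\mathrm{II}_0$. Every algebra of type {\rm I} arises in this way.
\end{pr}

\begin{proof}
By Lemma \ref{inv} we may scale $e$ so that $\ip ep=1$. Then $f=p-\frac1{2k}e$ is isotropic and $\ip ef=1$. Put $V=\{e,f\}^\perp$ and $H=f\wedge e$, so that $He=e$ and $Hf=-f$. The stabilizer of $\R e$ is $\R H\oplus\so(V)\oplus(e\wedge V)$. Since $\dim V=n-1$ and $\g e\neq0$, we get $\g=\R X\oplus(e\wedge V)$ with $X=H+B$ and $B\in\so(V)$. For $y\in V$,
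\[
[X,e\wedge y]=e\wedge(y+By),\qquad (e\wedge y)p=y,\qquad Xp=-f+\tfrac1{2k}e.
\]
These formulas give the bracket and the metric of type I. They also show that every $B\in\so(V)$ defines an \'etale pair.

If $\Id+B$ is singular, then $V$ is Lorentzian and contains isotropic vectors $Y,Z$ with $BY=-Y$, $BZ=Z$ and $\ip YZ=1$. Their orthogonal complement $E$ is Euclidean and $B$-invariant. This is type $\mathrm{II}_0$ with $A=F=0$.
\end{proof}

\begin{Le}\label{line}
Let $\R e$ be an invariant isotropic line. Suppose that $X\in\g$ satisfies $Xe=e$ and that $X_h$ acts by zero on $e^\perp/\R e$. Put $V=\ker X_h$. Then $\g=\g_0\oplus(e\wedge V_1)$, where $\g_0$ has weight $0$ and $V_1\subset V$. If $V_1\neq V$, then $V$ contains an invariant isotropic line orthogonal to $V_1$.
\end{Le}

\begin{proof}
The stabilizer of $\R e$ is the sum of $\R X_h\oplus\so(V)$, of weight $0$, and $e\wedge V$, of weight $1$. So the decomposition follows from \eqref{graded}. The subspace $V\cap V_1^\perp$ is preserved by $\g_0$ and killed by $e\wedge V_1$, so it is invariant. If it is nonzero, it is degenerate by Lemma \ref{inv}. Its radical is then a line, because $V$ is Euclidean or Lorentzian.
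\end{proof}

\begin{pr}\label{noplane}
If $\g$ is not unimodular and preserves no isotropic plane, then the hypothesis of Proposition \ref{typeI} holds.
\end{pr}

\begin{proof}
By Lemma \ref{radical} there is an invariant isotropic line $\R e$. The module $e^\perp/\R e$ has no nonzero invariant isotropic subspace. Hence all its invariant subspaces are nondegenerate, and it is completely reducible. On this module $X_0$ commutes with $\g$, so the eigenspaces of $(X_0)_h$ are invariant. Those for nonzero eigenvalues are isotropic, so $(X_0)_h$ acts by zero. Since $(X_0)_h\neq0$, we have $X_0e\neq0$, and Lemma \ref{line} applies to a multiple of $X_0$. An invariant isotropic line in $V$ would span with $e$ an invariant isotropic plane. Therefore $V_1=V$.
\end{proof}

\section{Lorentzian Lie algebras with an invariant isotropic plane}\label{secplane}

Now let $\g$ be nonunimodular and let $P$ be an invariant isotropic plane. Then $k=-1$, the space $P^\perp/P$ is Euclidean, and $n=\dim E+3$. Since $p\notin P$, the space $\g p=p^\perp$ projects onto $W/P^\perp\simeq P^*$. In particular $\dim\lf\geq2$.

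Given a Witt decomposition and a basis $(e_1,e_2)$ of $P$, we write $(f_1,f_2)$ for the dual basis of $P'$ and put $N=e_1\wedge f_2$. Then
\[
Ne_1=Nf_2=0,\qquad Ne_2=-e_1,\qquad Nf_1=f_2,\qquad [N,e_2\wedge v]=-e_1\wedge v\quad(v\in E).
\]
We distinguish two cases, according to whether $\lf$ contains the identity.

\subsection{The case $\Id\in\lf$}

\begin{pr}\label{typeII}
If $\Id\in\lf$, then $\g$ is of type {\rm II}. Every algebra of type {\rm II} arises in this way.
\end{pr}

\begin{proof}
Apply Proposition \ref{grading}, and take $p=a+\xi$. We have $\dim\lf+\dim\g_2=3$, so $\dim\lf$ is $2$ or $3$.

\smallskip
\noindent\emph{Step 1: reduction to $\dim\lf=2$.}
Suppose that $\dim\lf=3$. Then $\g_2=0$ and, since $\Id\in\lf$, the algebra $\lf$ consists of the upper triangular matrices in some basis $(e_1,e_2)$. Let $H_1,H_2\in\gl(P)$ be the two coordinate projections. Then $\g_0$ is spanned by elements $H_1+B_1$, $H_2+B_2$ and $N+B_3$ with $B_i\in\so(E)$.

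Apply \eqref{graded} to $H_1=(H_1+B_1)_h$. It gives $B_3\in\g_0$, hence $B_3=0$. It also gives $U=(e_1\wedge E_1)\oplus(e_2\wedge E_2)$ for some subspaces $E_i\subset E$. Bracketing with $N$ shows that $E_2\subset E_1$. As $u\mapsto u\xi$ is a bijection onto $E$, we get $E_1=E$ and $E_2=0$.

The isotropic plane $\Span\{e_1,f_2\}$ is killed by $N$ and by $e_1\wedge E$. It is thus invariant, and the restriction of $\g$ to it is the algebra of diagonal matrices. Replacing $P$ by this plane, we may assume that $\dim\lf=2$.

\smallskip
\noindent\emph{Step 2: the normal form.}
Now $\g_2=P\wedge P$, and $\g_0$ is spanned by two commuting elements
\[
X=\Id_P+B,\qquad Y=M+F,\qquad M\in\spl(P),\quad B,F\in\so(E).
\]
In particular $[B,F]=0$. We have $M^2=\delta\,\Id_P$, and we scale $Y$ so that $\delta\in\{-1,0,1\}$.

The vectors $\xi$ and $M\xi$ span $P'$. So there is $e_2\in P$ with $\ip\xi{e_2}=0$ and $\ip\xi{Me_2}=1$. Put $e_1=Me_2$ and $Z=e_2\wedge e_1$. Then
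\[
Me_1=\delta e_2,\qquad \xi=f_1,\qquad Mf_1=-f_2,\qquad Zp=-e_2.
\]
Moving $p$ by $\exp(\R Z)$ and using $\ip pp=-1$, we obtain $p=f_1-\frac12e_1$.

By Proposition \ref{grading}(1), there is $A\in\mathrm{End}(E)$ such that $U$ consists of the elements $u_v=e_1\wedge v+e_2\wedge Av$, $v\in E$. From \eqref{der} we get $[X,Z]=2Z$, $[Y,Z]=[u_v,Z]=0$ and
\begin{align*}
[X,u_v]&=e_1\wedge(v+Bv)+e_2\wedge(Av+BAv),\\
[Y,u_v]&=e_1\wedge(A+F)v+e_2\wedge(\delta v+FAv),\\
[u_v,u_w]&=\bigl(\ip{Av}{w}-\ip{v}{Aw}\bigr)Z.
\end{align*}
The first two right-hand sides lie in $U$ for all $v$ if and only if $[B,A]=0$ and $[F,A]=A^2-\delta\,\Id$. Finally,
\[
Xp=-f_1-\tfrac12e_1,\qquad Yp=-f_2-\tfrac\delta2e_2,\qquad Zp=-e_2,\qquad u_vp=v.
\]
This is type $\mathrm{II}_\delta$. Conversely, for any solution of \eqref{ric}, the same formulas define an \'etale pair.
\end{proof}

\subsection{The case $\Id\notin\lf$}

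\begin{pr}\label{typeIII}
If $\Id\notin\lf$, then $\g$ is of type {\rm I}, {\rm II} or {\rm III}. Every algebra of type {\rm III} arises in this way.
\end{pr}

\begin{proof}
The algebra $\lf$ embeds in $\gl(P)/\R\Id\simeq\spl(2,\R)$. If $\dim\lf=3$, then $\lf=\spl(P)$. The element $X_0$ of Lemma \ref{radical} then vanishes on $P$, which forces $(X_0)_h=0$, a contradiction.

So $\lf$ is two-dimensional and nonabelian. In a suitable basis $(e_1,e_2)$ it is spanned by a nilpotent element with kernel $\R e_1$ and a diagonal matrix with distinct entries. Since $\g e_1\neq0$, we may take this matrix to be $\mathrm{diag}(1,b)$ with $b\neq1$. The line $\R e_1$ is invariant, so $\ip{e_1}{p}\neq0$.

Choose $X\in\g$ restricting to $\mathrm{diag}(1,b)$, and put $H=X_h$. Take an $H$-invariant complement $E$ of $P$ in $P^\perp$. Since $E$ is Euclidean, $H$ vanishes on it. In $E^\perp$, choose eigenvectors $f_1,f_2$ of $H$ dual to $e_1,e_2$. Replacing $f_i$ by $f_i-\frac12\sum_j\ip{f_i}{f_j}e_j$ keeps them eigenvectors and makes their span $P'$ isotropic. In this Witt decomposition $H=\mathrm{diag}(1,b)\in\gl(P)$. With $Z=e_1\wedge e_2$, the weights are as follows:
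\[
\begin{array}{c|ccccc}
\text{subspace}&\R N&\so(E)&e_1\wedge E&e_2\wedge E&\R Z\\ \hline
\text{weight}&1-b&0&1&b&1+b
\end{array}
\]
By \eqref{graded}, there is $Y\in\g$ of weight $1-b$ that agrees with $N$ on $P$.

\smallskip
\noindent\emph{Step 1: the case $b=0$.}
Lemma \ref{line} applies with $e=e_1$ and $V=\Span\{e_2,f_2\}\oplus E$. We have $\g_0e_2=0$, and $Y=e_1\wedge t$ for some $t\in V_1$ with $\ip t{e_2}=1$.

Suppose that $V_1\neq V$, and let $\R y\subset V$ be an invariant isotropic line orthogonal to $V_1$. Then $y\notin\R e_2$, so $\ip y{e_2}\neq0$ because $V$ is Lorentzian. From $\g_0e_2=0$ we deduce $\g_0y=0$, and hence $\g y=0$. This contradicts Lemma \ref{inv}. Thus $V_1=V$, and Proposition \ref{typeI} applies.

\smallskip
\noindent\emph{Step 2: the kernel of the restriction to $P$, for $b\neq0$.}
The table of weights shows that
\[
Y=N+v_0\wedge e_2\quad\text{with } v_0\in E,\qquad\text{and } v_0=0\text{ unless } b=\tfrac12.
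\]
It also shows that the kernel $\kf$ of $\g\to\lf$ splits as
\[
\kf=\kf_0\oplus(e_1\wedge E_1)\oplus(e_2\wedge E_2),\qquad \kf_0\subset\so(E)\oplus\R Z.
\]
The subspace $E_1$ is preserved by $\kf_0$. Since $[Y,e_2\wedge v]=-e_1\wedge v$, it contains $E_2$.

We have $\dim\kf=n-2=\dim E+1$. By dimension, $\kf p=p^\perp\cap P^\perp$, and this space projects onto $E$. If $x$ is the $E$-component of $p$, it follows that $E=E_1+\kf_0x$. Lemma \ref{euclid} gives $E_1=E$, whence $\dim\kf_0+\dim E_2=1$.

A nonzero $v\in E_2$ would give $[e_1\wedge v,e_2\wedge v]=|v|^2Z\in\kf_0$, which contradicts this count. Therefore $E_2=0$ and $\kf_0=\R(R+cZ)$ with $R\in\so(E)$. Moving $p$ by $\exp(e_1\wedge E)$, we may assume $x=0$. Then $Rp=0$, so $c\neq0$. We have shown that
\[
\g=\R X\oplus\R Y\oplus(e_1\wedge E)\oplus\R(R+cZ),\qquad c\neq0.
\]

\smallskip
\noindent\emph{Step 3: the case $b=-1$.}
Here $Y=N$. The element $X-H$ has weight $0$ and vanishes on $P$, so it lies in $\so(E)\oplus\R Z$. Subtracting a multiple of $R+cZ$ from $X$, we may assume $X-H\in\so(E)$. Since $Zf_2=-e_1$, the isotropic plane $\Span\{e_1,f_2\}$ is invariant. The element $X$ acts on it as the identity, so Proposition \ref{typeII} applies.

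\smallskip
\noindent\emph{Step 4: the case $b\notin\{0,-1\}$.}
Now $R$ and $Z$ have different weights, so $\kf_0=\R Z$. If $v_0=0$, then $\g$ contains $e_1\wedge e_1^\perp$, and Proposition \ref{typeI} applies.

Assume that $v_0\neq0$, so that $b=\frac12$. As $X$ has weight $0$, we have $X=H+B$ with $B\in\so(E)$. From $[X,Y]=\frac12Y+Bv_0\wedge e_2$ and $E_2=0$ we get $Bv_0=0$.

Move $p$ successively by $\exp(\R Y)$, $\exp(e_1\wedge E)$ and $\exp(\R Z)$ to remove its components along $f_2$, $E$ and $e_2$. Rescaling $e_1$ then gives $p=f_1-\frac12e_1$. If $e_2$ is replaced by $\mu e_2$ and $Y$ by $Y/\mu$, then $v_0$ is replaced by $v_0/\mu^2$. So we may also assume $|v_0|=1$. With $u_v=e_1\wedge v$, the nonzero brackets are
\[
[X,Y]=\tfrac12Y,\quad[X,Z]=\tfrac32Z,\quad[X,u_v]=u_{v+Bv},\quad[Y,u_v]=\ip{v_0}{v}Z,
\]
and
\[
Xp=-f_1-\tfrac12e_1,\qquad Yp=f_2,\qquad Zp=e_2,\qquad u_vp=v.
\]
This is type III. Conversely, these formulas define an \'etale pair for all data $(v_0,B)$ of type III.
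\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Theorem \ref{unimodular} and Propositions \ref{typeI}, \ref{noplane}, \ref{typeII} and \ref{typeIII} show that the list is exhaustive and that its members have curvature $k$. It remains to find the isomorphisms.

The derived ideal $\mathfrak n=[\g,\g]$ separates the types. It is nondegenerate and abelian in type I, degenerate in type II, proper, nondegenerate and nonabelian in type III, and equal to $\g$ in type IV.

In types I and III, $X$ is the unique unit normal to $\mathfrak n$ with $\tr\ad_X>0$, so isomorphisms preserve it. This settles type I. In type III, the subspaces $\R Y$, $E$ and $\R Z$ are the eigenspaces of $(\ad_X)_h$ on $\mathfrak n$. The only freedom left is to replace $(Y,Z)$ by $(\lambda Y,Z/\lambda)$. This multiplies $v_0$ by $\lambda^2$, so $\lambda=\pm1$ and the data are unchanged.

In type II, let $(X',Y',Z',E')$ be a second presentation of the same algebra. We have $\mathfrak n=E\oplus\R Z$ and $\mathfrak n^\perp=\R X\oplus\R Z$. Hence $Z'\in\R Z$, and $[X',Z']=2Z'$ forces $X'=X+cZ$. Since $\ad_{X'}$ is invertible on $\mathfrak n$, its kernel is $\Span\{X',Y\}$. The vector $Y'$ lies in this kernel and commutes with $Z$, so $Y'=\lambda Y$. Now $\ip{X'}{Y'}=0$ gives $c=0$. It follows that $Z'=Z/\lambda$, $E'=E$, $B'=B$, $\delta'=\lambda^2\delta$ and
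\[
A'+F'=\lambda(A+F),\qquad A'-A'^*=\lambda(A-A^*).
\]
Comparing symmetric and skew-symmetric parts gives $(A',F')=(\lambda A,\lambda F)$. Also $\delta'=\delta$, since both lie in $\{-1,0,1\}$. Conversely, every $\lambda\neq0$ with $\lambda^2\delta=\delta$ yields such a presentation. \qed

\section{The equation $[F,A]=A^2-\delta\,\Id$}\label{secric}

We now solve \eqref{ric}. The first part of the next proposition is due to Boucetta \cite[Section 6.1]{B}. The second part is the case of negative discriminant, which a Cayley transform makes linear.

\begin{pr}\label{solve}
Let $E$ be Euclidean and let $B,F\in\so(E)$ commute.
\begin{enumerate}
\item For $\delta\in\{0,1\}$, the solutions of \eqref{ric} are the endomorphisms $A$ that commute with $B$ and $F$ and satisfy $A^2=\delta\,\Id$.
\item For $\delta=-1$, the solutions are the endomorphisms
\[
A=J(\Id+C)(\Id-C)^{-1},
\]
where $J$ is a complex structure on $E$, not necessarily orthogonal, that commutes with $B$ and $F$, and $C$ is a complex-linear map with $[B,C]=0$ and $[F,C]=2JC$. The pair $(J,C)$ is determined by $A$.
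\end{enumerate}
\end{pr}

\begin{proof}
Let $A$ be a solution. Since $[F,A]$ commutes with $A$, we have $[F,\varphi(A)]=\varphi'(A)(A^2-\delta\,\Id)$ for every polynomial $\varphi$. Hence the minimal polynomial $m(t)$ of $A$ divides $m'(t)(t^2-\delta)$, and every eigenvalue $\lambda$ of $A$ satisfies $\lambda^2=\delta$. For such $\lambda$,
\[
[F,(A-\lambda)^j]=j(A+\lambda)(A-\lambda)^j,
\]
so $F$ preserves the generalized eigenspaces of $A$. The semisimple part $S$ of $A$ thus commutes with $F$ and $B$, and $S^2=\delta\,\Id$. Recall that $\ad_F$ is skew-symmetric for the Euclidean product $\tr(T_1^*T_2)$ on $\mathrm{End}(E)$.

If $\delta=0$, then $A$ is nilpotent and $\ad_F^jA=j!\,A^{j+1}$ vanishes for large $j$. As $\ad_F$ is semisimple, $A^2=[F,A]=0$.

If $\delta\neq0$, then $A+S$ is invertible. The operator $C=(A-S)(A+S)^{-1}$ is nilpotent and commutes with $S$ and $B$. Moreover $A=S(\Id+C)(\Id-C)^{-1}$ and
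\[
[F,C]=2S(A^2-S^2)(A+S)^{-2}=2SC.
\]
For $\delta=1$ this gives $\ad_F^2C=4C$, so $C=0$ and $A=S$. For $\delta=-1$ we take $J=S$.

The converse is clear in (1). In (2), the complex space $(E,J)$ splits into subspaces $E_{\beta,\phi}$ on which $B=\beta J$ and $F=\phi J$, with $\beta,\phi\in\R$. The conditions on $C$ say exactly that
\begin{equation}\label{shift}
C(E_{\beta,\phi})\subset E_{\beta,\phi+2}.
\end{equation}
So $C$ is nilpotent, and $A$ is well defined and has semisimple part $J$. This gives uniqueness. Finally, $[F,A]$ and $A^2+\Id$ both equal $-4C(\Id-C)^{-2}$.
\end{proof}

All algebras of type $\mathrm{II}_{-1}$ are therefore obtained from three free choices: a complex vector space graded by pairs $(\beta,\phi)$, a complex-linear map satisfying \eqref{shift}, and a Euclidean product for which $B$ and $F$ are skew-symmetric. In contrast with part (1), $A$ need not commute with $F$. An example is $E=\C^2$, $B=0$, $F=\mathrm{diag}(0,2i)$ and $C(z_1,z_2)=(0,z_1)$.

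\section{Complete pseudo-Riemannian Lie groups of nonzero constant curvature}\label{seccomplete}

By Proposition \ref{dictionary}, completeness means transitivity on a component of $Q$. We use the following sufficient condition, in the notation of \eqref{parabolic} and with $k=-1$.

\begin{Le}\label{transitive}
Let $\g_0\oplus U\oplus\g_2$ be a graded subalgebra of \eqref{parabolic} such that the connected group of $\g_0$ is transitive on $P'\setminus\{0\}$. Suppose that $U\xi=E$ and $\g_2\xi=P\cap\xi^\perp$ for some $\xi\in P'\setminus\{0\}$. Then the connected group of this subalgebra is transitive on $Q$.
\end{Le}

\begin{proof}
Since $E$ is Euclidean, every point of $Q$ has a nonzero $P'$-component, which can be moved to $\xi$. The $E$-component can then be removed by $\exp U$. The resulting point is $a+\xi$ with $\ip a\xi=-\frac12$, and $\exp\g_2$ is transitive on the set of such points.
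\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
(1) In the Lorentzian case $Q$ is connected. Type IV is bi-invariant, hence complete. In type $\mathrm{II}_{-1}$, the algebra $\g_0$ acts on $P'$ as $\C$ acts on itself, and Lemma \ref{transitive} applies with $\xi=f_1$.

In every other case there is an invariant isotropic line $\R e$. For $\mathrm{II}_0$ and $\mathrm{II}_1$, take for $e$ an eigenvector of $M$ in $P$. The hyperplane $e^\perp$ meets $Q$, because $e^\perp/\R e$ is Euclidean for $k=1$ and Lorentzian for $k=-1$. It does not meet $Gp$, by Lemma \ref{inv}. So the metric is incomplete.

(2) Changing the sign of the metric exchanges $r$ and $s$ and changes the sign of $k$. We may thus assume $k=-1$, and then $Q$ is diffeomorphic to $S^r\times\R^s$.

We first give the examples. Let $\mathbb K$ be $\R$, $\C$ or $\Hq$, and let $W=\mathbb K^{1,m}$. The quadric $Q$ is a principal bundle over the $\mathbb K$-hyperbolic space, and its structure group is the group of unit scalars. The Iwasawa subgroup of the isometry group of $\mathbb K^{1,m}$ commutes with these scalars and is simply transitive on the base. The product of the two groups is therefore simply transitive on $Q$. This gives the signatures $(0,m)$, $(1,2m)$ and $(3,4m)$, including $\mathrm{SU}(2)$ for $(3,0)$.

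Conversely, let the metric be complete with $r\geq1$, so that $Gp=Q$. If $r\geq2$, then $Q$ is simply connected and $G$ is diffeomorphic to $Q$. By Lemma \ref{sphere}, $r=3$ and $\g$ contains $\su(2)$. If $\g$ is unimodular, Theorem \ref{unimodular} gives $(r,s)=(1,2)$ or $(3,0)$.

Otherwise, let $P\neq0$ be any invariant isotropic subspace; one exists by Lemma \ref{radical}. By Lemma \ref{inv}, $P^\perp$ does not meet $Q$. Hence $P^\perp/P$ is Euclidean and $\dim P=r+1$. Since this holds for every such subspace, $P$ is irreducible. The element $X_0$ commutes with $\g$ on $P$, so $(X_0)_h$ is a scalar on $P$. This scalar is nonzero, because $(X_0)_h\neq0$. Proposition \ref{grading} therefore applies to a multiple of $X_0$.

Every $\xi\in P'\setminus\{0\}$ occurs in a point $a+\xi$ of $Q$. Thus $u\mapsto u\xi$ is a bijection from $U$ onto $E$ for every $\xi\neq0$. Put $d=\dim E$. These bijections trivialize the sum of $d$ copies of the tautological line bundle over the projective space $\R P^r$ of $P'$. Its total Stiefel--Whitney class \cite[\S4]{MS} then gives
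\[
(1+t)^d=1\quad\text{in }\mathbb F_2[t]/(t^{r+1}).
\]
So $d$ is even if $r=1$, and divisible by $4$ if $r=3$. Since $s=d+r+1$, the proof is complete.
\end{proof}

We end with the structure of the complete examples with $r=3$. Take $P=\Hq$, and identify $P'$ with $\Hq$ through the Euclidean product. Write $\ell_a$ and $\ell'_a$ for left and right multiplication by $a$. Elements of $P\wedge P$ are skew-symmetric maps $P'\to P$, so $P\wedge P=\Lambda^+\oplus\Lambda^-$, where $\Lambda^+$ and $\Lambda^-$ consist of the left and right multiplications by imaginary quaternions.

\begin{pr}\label{index3}
Apart from $\su(2)$, the complete pseudo-Euclidean Lie algebras with $k=-1$ and $r=3$ are the algebras of the pairs $(\g_0\oplus U\oplus\Lambda^\pm,p)$ in $W=\Hq\oplus E\oplus\Hq$, where $p\in Q$ and:
\begin{enumerate}
\item $\g_0=\{\ell_a+\tau(a):a\in\operatorname{Im}\Hq\}\oplus\R(\Id_P+\ell'_\theta+B)$, for some $\theta\in\operatorname{Im}\Hq$, some homomorphism $\tau:\operatorname{Im}\Hq\to\so(E)$, and some $B\in\so(E)$ commuting with $\tau$;
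\item $U\subset P\wedge E$ is $\g_0$-invariant, $[U,U]\subset\Lambda^\pm$, and $u\mapsto u\xi$ is a bijection from $U$ onto $E$ for some $\xi\in P'\setminus\{0\}$.
\end{enumerate}
\end{pr}

\begin{proof}
Such data define a subalgebra of dimension $\dim E+7=\dim Q$, which is transitive on $Q$ by Lemma \ref{transitive}. So they define a complete example.

Conversely, let $\g\not\simeq\su(2)$ be complete. By the preceding proof, $\g=\g_0\oplus U\oplus\g_2$ and $\dim P=4$. The algebra $\lf\simeq\g_0$ is irreducible on $P$, hence reductive, and its center $\mathfrak z$ contains $X_0|_P\neq0$. It also contains $\su(2)$, since $U\oplus\g_2$ is a nilpotent ideal of $\g$.

By Proposition \ref{grading}(2), $\g_0\oplus\g_2$ has dimension $7$ and nonzero constant curvature. It is not unimodular, by Theorem \ref{unimodular}, so $\g_2\neq0$. Hence $\dim[\lf,\lf]\leq5$, and $[\lf,\lf]=\su(2)$. As $P$ is irreducible under $\lf$, this $\su(2)$ kills no nonzero vector of $P$. We may therefore identify $P$ with $\Hq$ so that $\su(2)$ acts by left multiplications and $\mathfrak z$ by right multiplications.

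Suppose that $\mathfrak z$ contains $\ell'_a$ with $a\neq0$ imaginary. Then $\ell_a-\ell'_a\in\lf$, and the corresponding element of $\g_0$ kills the point $(-\frac12,0,1)$ of $Q$. This is impossible, so $\mathfrak z=\R(\Id+\ell'_\theta)$ with $\theta$ imaginary. This proves (1), and $\dim\g_2=3$. As $\su(2)$-modules, $\Lambda^+$ is irreducible and $\Lambda^-$ is trivial. The submodule $\g_2$ must therefore be one of them, and (2) follows from Proposition \ref{grading}.
\end{proof}

\section{Table}\label{sectable}

Table \ref{summary} collects the conclusions of Theorems \ref{main} and \ref{complete} and of Proposition \ref{solve} in the Lorentzian case. The brackets and metrics are those of Theorem \ref{main}.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|r|l|l|l|l|}
\hline
Type & $k$ & $\dim\g$ & Data & $[\g,\g]$ & Complete\\
\hline
I & $1$ & $\geq2$ & $B$ & Euclidean, abelian & no\\
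I & $-1$ & $\geq2$ & $B$, with $\Id+B$ invertible & Lorentzian, abelian & no\\
$\mathrm{II}_{1}$ & $-1$ & $\geq3$ & $A,B,F$ commuting, $A^2=\Id$ & degenerate & no\\
$\mathrm{II}_{0}$ & $-1$ & $\geq3$ & $A,B,F$ commuting, $A^2=0$ & degenerate & no\\
$\mathrm{II}_{-1}$ & $-1$ & odd, $\geq3$ & $B,F,J,C$ as in \eqref{shift} & degenerate & yes\\
III & $-1$ & $\geq4$ & $v_0,B$, with $Bv_0=0$ & Lorentzian, nonabelian & no\\
IV & $-1$ & $3$ & none & $\g$ & yes\\
\hline
\end{tabular}
\caption{The Lorentzian Lie algebras of constant curvature $k=\pm1$.}\label{summary}
\end{table}

\end{document}
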